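# Creating and removing gravitational resonances on canonical $f(R)$-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thick brane of general relativity (GR) can also solve a family of $f(R)$ theories with the same metric, scalar field and scalar potential. Yu, Zhong, Gu and Liu concluded that the two theories have similar gravitational resonances whenever the scalars are canonical, and found large differences only for a K-field. We prove that one canonical scalar suffices for an unbounded difference, in either direction. For every large $n$ we construct a smooth, asymptotically AdS$_5$ background on which the GR-brane has no resonance at any mass. On the same background the $f(R)$-brane, with $f_R>1$, has at least $n/10$ resonances of each parity, with lifetimes above $e^{n/2}$. On a second background the two theories exchange roles. We also obtain optimal pointwise bounds on $f_R'/f_R$ for all canonical backgrounds.

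## 1 Introduction

In the second Randall–Sundrum model [1] and its thick versions [2–4], a localized zero mode produces four-dimensional gravity although the extra dimension is infinite. The massive gravitons form a continuum, which corrects Newton's law. This continuum may contain gravitational resonances, that is, modes that remain near the brane for a long time. They appear as peaks in the amplitude of the wave function on the brane [3,4] or in the relative probability [5], and they are related to long-lived quasinormal modes [6].

In $f(R)$ gravity the graviton equation involves $f_R=df/dR$ as well as the warp factor [7]. Resonances associated with zeros of $f_R$ were found in Ref. [8]. To isolate the effect of the gravitational theory, Yu, Zhong, Gu and Liu [9] required $f_R>0$ and compared GR-branes with $f(R)$-branes on identical backgrounds. They found numerically that $f(R)$ gravity can create a series of resonances on a K-field brane. That example has a non-monotonic warp factor, so it violates the null energy condition. For any number of canonical scalars they concluded, from examples and a local estimate of the effective potential, that the two spectra are similar.

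Later numerical work is consistent with this conclusion. For $f=R+\alpha R^2$, E, Zhu and Liu [10] found widths that vary with $\alpha$ by about an order of magnitude, but those modes are already present in GR. In a two-scalar model, Pan, Guo, Gong and Jiang [11] found sharp peaks only when $f_R$ vanishes somewhere. The sensitivity of quasinormal frequencies to small deformations of a brane has also been studied, within GR [12].

In this paper we show that the conclusion for canonical scalars fails in general. With one canonical kink and $f_R>1$, passing from GR to $f(R)$ gravity can create arbitrarily many, arbitrarily narrow resonances where there were none. It can also remove all the resonances of a GR-brane. The proofs are analytic and cover all masses and both parities.

The construction uses a long region of linear dilaton geometry, where the graviton potential has a plateau [13]. On the plateau we place a weak ripple. It is known that an oscillating potential acts near threshold as an effective potential of second order in its amplitude [14]. The new point is that the two theories assign different effective potentials to the same ripple, so either one can be cancelled while the other traps gravitons. Letting the ripple frequency drift suppresses Bragg reflection at all other masses.

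Section 2 sets up the tensor problem. Section 3 constructs the two models and determines their resonances. Section 4 derives the constraint that does hold for every canonical background, and Sect. 5 concludes.

## 2 Tensor perturbations on a shared background

In the units of Ref. [9], the action and metric are

$$\int d^4x\,dy\sqrt{-g}\Big[\tfrac14f(R)-\tfrac12\partial^M\phi\,\partial_M\phi-V(\phi)\Big],\qquad ds^2=a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .$$

A prime denotes $d/dy$. With $H=-a'/a$ we have $R=8H'-20H^2$, and the field equations are

$$\begin{aligned}
f+2f_R(4H^2-H')+6Hf_R'-2f_R''&=2\phi'^2+4V,\\
-f+8f_R(H'-H^2)-8Hf_R'&=2\phi'^2-4V,\\
\phi''-4H\phi'&=V_\phi .
\end{aligned}\tag{1}$$

For $f=R$ they are solved by $\phi'^2=\frac32H'$ and $V=\frac34H'-3H^2$.

We call a background *admissible* if:

- $a$ is smooth, positive and even on $y\in\mathbb R$, and the geometry is asymptotically AdS$_5$;
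- $H'>0$;
- $R'<0$ for $y>0$, and $R''(0)<0$.

The second condition makes $\phi$ monotonic, so $V$ is a smooth function of $\phi$. The third makes every smooth even function of $y$ a smooth, single-valued function of $R$.

Let $u$ solve

$$u''+Hu'=3H'u,\qquad u(0)=1,\quad u'(0)=0. \tag{2}$$

Then the same $a$, $\phi$ and $V$ solve Eq. (1) with

$$f=R+8\alpha\big[(H'-H^2)u-Hu'\big],\qquad f_R=1+\alpha u . \tag{3}$$

Indeed, Eq. (2) gives $f'=(1+\alpha u)R'$ and cancels the terms of Eq. (1) proportional to $\alpha$. This is the family considered in Ref. [9]. Equation (2) also implies

$$(u'/a)'=3H'u/a,\qquad (3Hu-u')'=4Hu' . \tag{4}$$

Hence $u\ge1$ and $0\le u'\le3Hu$ for $y\ge0$. In particular, $f_R>1$ when $\alpha>0$.

Let $dz=dy/a$, and let a dot denote $d/dz$. The transverse traceless modes obey [7]

$$-\ddot\psi+W_-\psi=m^2\psi,\qquad W_\pm=S^2\pm\dot S,\qquad S=-\tfrac12\partial_z\ln(a^3f_R). \tag{5}$$

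Normalize the massive modes to unit amplitude at infinity, and define their weights on the brane by

$$I_+(m)=\psi_{\rm even}(0)^2,\qquad I_-(m)=\dot\psi_{\rm odd}(0)^2/m^2 .$$

The weight $I_+$ determines the tensor correction to Newton's law [4]. A *resonance* is a peak of $I_\pm$ that has a full width at half maximum $\Gamma$. Its lifetime is $1/\Gamma$. We also treat the relative probability of the odd modes, which is the main diagnostic of Ref. [9]:

$$P(m^2)=\int_0^{z_b}\psi_{\rm odd}^2\,dz\Big/\int_0^{10z_b}\psi_{\rm odd}^2\,dz .$$

The function $(\partial_z+S)\psi_{\rm even}$ vanishes at the origin and solves Eq. (5) with $W_+$ in place of $W_-$. Both parities therefore reduce to the half-line problem

$$\ddot\chi=(W_\pm-m^2)\chi,\quad \chi(0)=0,\quad\dot\chi(0)=1,\qquad I_\pm^{-1}=\lim_{z\to\infty}(\dot\chi^2+m^2\chi^2). \tag{6}$$

We usually omit the label $\pm$. Let $\Phi$ be the solution that behaves as $e^{imz}$ at infinity, and put $N=|\Phi|^2$. The constant $|\dot\chi\Phi-\chi\dot\Phi|^2$ equals $I^{-1}$. Hence, at every $z$,

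$$I^{-1}=N\dot\chi^2-\dot N\chi\dot\chi+|\dot\Phi|^2\chi^2
=N\Big(\dot\chi-\frac{\dot N}{2N}\chi\Big)^2+\frac{m^2\chi^2}{N}. \tag{7}$$

## 3 Gravitational resonances in two rippled brane models

This section proves the following result.

**Theorem.** *For every sufficiently large $n$ there are admissible backgrounds A and B, each generated by one canonical kink, such that the following holds for all sufficiently large $\alpha$, with $z_b=2n^8$.*

*(i) The GR-brane on A and the $f(R)$-brane on B have no resonance. More precisely, for both parities and all $0<m_1<m_2$,*

$$I(m_1)<2,\qquad I(m_2)>0.51\,I(m_1).$$

*Moreover $P(m^2)<1/7$ for all $m$. For the GR-brane on A, the constant $0.51$ can be replaced by $1-o(1)$ as $n\to\infty$.*

*(ii) The $f(R)$-brane on A and the GR-brane on B have at least $n/10$ resonances of each parity, with masses in $[\frac12,2]$, heights $I>e^{n/2}$ and widths $\Gamma<e^{-n/2}$. The relative probability has at least $n/10$ peaks of height $1-O(1/n)$, separated by values $O(1/n)$.*

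Throughout we set

$$\varepsilon=n^{-7},\qquad L=n^8,\qquad z_0=\sqrt L,\qquad r=z+L^4,\qquad\beta=L^8 .$$

Up to Sect. 3.5, the positive constants $C,c$ are independent of $n$ and $m$, and $o(1)$ is uniform in $m$. We write $X\asymp Y$ for $cY\le X\le CY$.

### 3.1 The backgrounds

We first work on $z\ge0$ in the limit $\alpha\to\infty$. Put $h=-\dot a/a$ and $v=\dot u/u$. The functions $S$ of the two theories are $S_{\rm GR}=\frac32h$ and $S_f=\frac12(3h-v)$. Equation (2) becomes

$$\dot v+v^2+2hv=3(\dot h+h^2),$$

which is equivalent to $v^2=S_f^2+\frac32\dot S_f$. We may therefore prescribe $S_f$ and recover the background from

$$S_{\rm GR}=\tfrac32h=S_f+\tfrac12v,\qquad v=\sqrt{S_f^2+\tfrac32\dot S_f},\qquad u=\exp\int_0^zv . \tag{8}$$

We use two exact solutions of Eq. (8). The *core* solution is

$$S_f=S_c\equiv1-\frac{2}{3e^{4z}-1},\qquad v=3-2S_c,\qquad h=1 .$$

The *tail* solution is

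$$S_f=S_1,\quad S_{\rm GR}=S_{3/2},\quad v=\frac\beta{r^2},\qquad\text{where}\quad S_\mu\equiv\frac3{2r}+\frac{\mu\beta}{r^2}. \tag{9}$$

From now on $\mu=1$ for the $f(R)$-brane and $\mu=\frac32$ for the GR-brane.

Take $S_f=S_c$ on $[0,L/2]$. On $[L/2,L]$, interpolate to $S_1$ with a smooth cutoff. There $S_c-1$, $S_1-1$ and their derivatives are $O(L^{-3})$. For $z\ge L$ take

$$S_f=S_1+\dot\xi+\zeta,\qquad \xi=\varepsilon gb\cos\Theta,\qquad\zeta=\varepsilon^2g\,(b^2+\gamma/2), \tag{10}$$

with

$$\Theta=\frac{z^2}{2L},\qquad\omega=\dot\Theta=\frac zL,\qquad b^2=\frac{32}{80+9\omega^2+3\omega^4}.$$

The smooth function $g$ is supported in $(L,2L)$ and equals 1 on $[L+1,2L-1]$. It and its derivatives are bounded independently of $n$. Background A has $\gamma=1$, and background B has $\gamma=0$.

To make the geometry smooth at $z=0$, replace $h$ by $h_\ell(z)=\tau(z/\ell)\,h(|z|)$, with $\ell$ small. Here $\tau$ is smooth, odd, concave on $[0,\infty)$ and equal to 1 on $[1,\infty)$. Admissibility follows from the identities

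$$a^2H'=\dot h_\ell+h_\ell^2,\qquad \tfrac18a^2\dot R=\ddot h_\ell-h_\ell\dot h_\ell-3h_\ell^3 .$$

- On $(0,\ell]$ we have $h_\ell>0$, $\dot h_\ell\ge0$ and $\ddot h_\ell\le0$. At the origin $\dot h_\ell>0$ and $\dddot h_\ell\le0$, so $H'(0)>0$ and $\ddot R(0)<0$.
- On $[\ell,2L]$ the two right-hand sides are $1+O(\varepsilon)$ and $-3+O(\varepsilon)$.
- For $z\ge2L$ they are $\beta^2/r^4$ and $-7\beta^2/r^5-3\beta^3/r^6$.

In the tail $a\propto e^{\beta/r}/r$ and $\dot\phi=\sqrt{3/2}\,\beta/r^2$. So $y$ covers the whole line, the geometry tends to AdS$_5$, and $\phi$ is a kink with finite limits. The tail solutions of Eq. (2) are $e^{-\beta/r}$ and $e^{3\beta/r}$. Hence $f_R$ is bounded, and the zero mode $(a^3f_R)^{1/2}$ is normalizable.

We analyze the limiting problem, $\ell=0$ and $\alpha=\infty$, until Sect. 3.6.

### 3.2 The effective potentials

For $S_f=1+s$, Eq. (8) gives

$$S_{\rm GR}=\tfrac32+\tfrac32s+\tfrac38\dot s-\tfrac38s\dot s-\tfrac9{64}\dot s^2+O(|s|^3+|\dot s|^3).$$

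Since $L^{-3}<\varepsilon^3$, both theories have $S=\mu+\dot p+\sigma+O(\varepsilon^3)$ on $[L,2L]$, where

$$\begin{aligned}
f(R):&\quad p=\xi, &&\sigma=\zeta,\\
{\rm GR}:&\quad p=\tfrac32\xi+\tfrac38\dot\xi, &&\sigma=\tfrac32\zeta+\tfrac38\dot\zeta-\tfrac38\dot\xi\ddot\xi-\tfrac9{64}\ddot\xi^2 .
\end{aligned}$$

The derivative of the remainder is also $O(\varepsilon^3)$. With $q_1=2\mu p\pm\dot p$ we obtain

$$W_\pm=\mu^2+\dot q_1+q_1^2+(2\mu\pm\partial_z)(\sigma-2\mu p^2)+O(\varepsilon^3).$$

A derivative acting on $b$ or $\omega$ costs a factor $1/L<\varepsilon$. Where $g=1$, the fourth term is therefore

$$U+\varepsilon^2\,{\rm Re}\big[B(\omega)e^{2i\Theta}\big]+O(\varepsilon^3),$$

with $B$ smooth. Here $U$ is the average of $2\mu\sigma-4\mu^2p^2$ over $\Theta$:

$$\begin{aligned}
U_f&=\varepsilon^2\big[2(b^2+\tfrac\gamma2)-2b^2\big]=\gamma\varepsilon^2,\\
U_{\rm GR}&=\varepsilon^2\big[\tfrac92(b^2+\tfrac\gamma2)-\tfrac{27}{128}b^2\omega^4-\tfrac92b^2(\tfrac94+\tfrac9{64}\omega^2)\big]=\tfrac94(\gamma-1)\varepsilon^2 .
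\end{aligned}$$

The four values of $U$ are:

| Background | GR-brane | $f(R)$-brane |
|---|---|---|
| A | $0$ | $\varepsilon^2$ (barrier) |
| B | $-\frac94\varepsilon^2$ (well) | $0$ |

We absorb the second harmonic by setting $q=q_1+\varepsilon^2g\,{\rm Re}[Be^{2i\Theta}/(2i\omega)]$. This function is supported in $(L,2L)$. On $[z_0,20L]$ we then have

$$W=\mu^2+U\,\mathbf 1_{[L,2L]}+\dot q+q^2+\delta . \tag{11}$$

The remainder $\delta$ is $O(\varepsilon^2)$ on the two unit intervals where $g$ varies, and $O(\varepsilon^3)$ elsewhere. Thus

$$\int|q|\le Cn,\qquad L\int|\delta|\le Cn^{-5}. \tag{12}$$

Van der Corput's lemma [15] states that a real phase with $|\ddot\Psi|\ge1/L$ satisfies, on any interval,

$$\Big|\int e^{i\Psi}G\Big|\le C\sqrt L\,\Big(\sup|G|+\int|\dot G|\Big).$$

The function $q_1/\varepsilon$ is a combination of $e^{\pm i\Theta}$ whose amplitudes are uniformly bounded and have uniformly bounded variation. Also $\int|q-q_1|=O(n^{-6})$. Hence, on any subinterval and for every real $\lambda$,

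$$\Big|\int q\,G\,e^{i\lambda z}dz\Big|\le Cn^{-3}\Big(\sup|G|+\int|\dot G|\Big). \tag{13}$$

The drift of the frequency is what makes this bound uniform in $\lambda$.

### 3.3 Wave functions on the plateau, in the tail and in the core

A wave number $k$ will be either real and non-negative, or of the form $i\kappa$ with $\kappa>0$. Put

$$\eta=\dot\chi-q\chi,\qquad\|(\chi,\eta)\|=\max(|k|,L^{-1})\,|\chi|+|\eta| .$$

**Lemma 1 (plateau).** *Suppose that $W-m^2=-k^2+\dot q+q^2+\delta$ on a subinterval of $[0,20L]$ starting at $z_*$, and that Eqs. (12) and (13) hold. For any solution, $(\chi,\eta)(z)$ differs from the free evolution ($q=\delta=0$) of the same initial data by at most*

$$Cn^{-1}e^{(z-z_*){\rm Im}\,k}\,\|(\chi,\eta)(z_*)\| .$$

*Proof.* Shift $z_*$ to 0. The equations are $\dot\chi=q\chi+\eta$ and $\dot\eta=-q\eta+(\delta-k^2)\chi$.

Suppose first that $|k|\ge1/L$. The variables $X=e^{ikz}(\eta-ik\chi)$ and $Y=e^{ikz}(\eta+ik\chi)$ obey

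$$\dot X=-qY+E,\qquad\dot Y=2ikY-qX+E,\qquad E=\frac{\delta\,(Y-X)}{2ik}.$$

Let $M=\sup(|X|+|Y|)$. By Eq. (12), $\int|E|\le Cn^{-5}M$ and $\int|\dot X|\le CnM$. Apply Eq. (13) to $\int_0^ze^{2ik(z-s)}qX\,ds$. For imaginary $k$, include in $G$ the exponential, which is monotonic and at most 1. This gives

$$Y=e^{2ikz}Y(0)+O(n^{-2}M).$$

Inserting this in the equation for $X$ and using Eqs. (12) and (13) again gives $X=X(0)+O(M/n)$. Thus $M\le2(|X(0)|+|Y(0)|)$ for large $n$, and the claim follows.

If $|k|<1/L$, let $Q=\int_0^zq=O(n^{-3})$, $X=e^{-Q}\chi/L$ and $Y=e^Q\eta$. Then

$$\dot X=e^{-2Q}Y/L,\qquad \dot Y=e^{2Q}L(\delta-k^2)X .$$

The coefficients have bounded $L^1$ norm and differ from the free ones by $O(n^{-3})$ in $L^1$. Gronwall's inequality gives the claim. ∎

Next consider the *reference* potentials, built from $S_\mu$ on all of $z\ge0$:

$$W_+^{\rm ref}=\frac3{4r^2}+\frac{\mu\beta}{r^3}+\frac{\mu^2\beta^2}{r^4},\qquad
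W_-^{\rm ref}=\frac{15}{4r^2}+\frac{5\mu\beta}{r^3}+\frac{\mu^2\beta^2}{r^4}. \tag{14}$$

For $z\ge2L$ they coincide with the actual potentials, so they have the same $\Phi$ and $N$ there. On $[0,20L]$ they equal $\mu^2+O(L^{-3})$, with derivative $O(L^{-4})$. Complete monotonicity of $N$ for such potentials goes back to Hartman [16]. We include a proof because we also need the dependence on $m$.

**Lemma 2 (tail).** *For the potentials (14), $N\ge1$, $\dot N\le0$, and $N$ is non-increasing in $m$. Hence $I_{\rm ref}=1/N(0)$ is non-decreasing in $m$ and at most 1. If $k=\sqrt{m^2-\mu^2}\ge1/(2L)$, the quadratic form (7) at $z=2L$ equals $(1+o(1))N(\dot\chi^2+k^2\chi^2)$.*

*Proof.* Write $W=\int_0^\infty e^{-sr}w(s)\,ds$, where $w$ is a polynomial with non-negative coefficients. Define $\nu$ by the Volterra equation

$$s(s^2+4m^2)\nu(s)=2s\,w(s)+2\int_0^s(s+t)\,w(s-t)\,\nu(t)\,dt .$$

Iteration shows that $\nu$ is non-negative and non-increasing in $m$. For fixed $r>0$ and $s^2\ge8W(r)$, the equation bounds $e^{-sr}\nu(s)$ by a constant plus $\frac12\sup_{t\le s}e^{-tr}\nu(t)$. So the Laplace transform of $\nu$ converges for all $r>0$. By construction, $1+\int e^{-sr}\nu\,ds$ solves

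$$\dddot N=4(W-m^2)\dot N+2\dot WN . \tag{15}$$

The solutions of Eq. (15) are spanned by $|\Phi|^2$, $\Phi^2$ and $\bar\Phi^2$, and only $|\Phi|^2$ tends to 1. Therefore $N=1+\int e^{-sr}\nu\,ds$, which proves the first assertions.

At $z=2L$ we have $m^2-W=k^2+O(L^{-3})>0$, so Eq. (15) gives $-\dddot N\le2|\dot W|N$. Since $N$ is the Laplace transform of a positive measure, Hölder's inequality gives

$$-\dot N/N\le(\ddot N/N)^{1/2}\le(-\dddot N/N)^{1/3}\le CL^{-4/3}=o(k).$$

The last assertion now follows from $|\dot\Phi|^2=\frac12\ddot N+(m^2-W)N$. ∎

On $[0,z_0]$ we have $W=\mu^2+D$. For the GR-brane $D=0$. For the $f(R)$-brane,

$$D_+=4\sum_{j\ge1}(3j-2)\frac{e^{-4jz}}{3^j},\qquad D_-=-4\sum_{j\ge1}(j+2)\frac{e^{-4jz}}{3^j}.$$

Using $\ln\frac32=0.4054\ldots$ and ${\rm Li}_2(\frac13)=\sum_j3^{-j}j^{-2}=0.3662\ldots$, we find

$$\int_0^\infty zD_+\,dz=\tfrac34\ln\tfrac32-\tfrac12{\rm Li}_2(\tfrac13)<\tfrac18,\qquad
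\int_0^\infty z|D_-|\,dz=\tfrac14\ln\tfrac32+\tfrac12{\rm Li}_2(\tfrac13)<\tfrac27 .$$

Let $\chi$ be the solution (6), let $k^2=m^2-\mu^2$, and define

$$J=e^{ikz_0}(\dot\chi-ik\chi)(z_0)=1+\int_0^{z_0}e^{iks}D\chi\,ds .$$

**Lemma 3 (core).** *On $[0,z_0]$ we have $|\chi|\le Cze^{z\,{\rm Im}\,k}$ and $\|(\chi,\dot\chi)\|\le Ce^{z\,{\rm Im}\,k}$. For the GR-brane, $J=1$. For the $f(R)$-brane, even modes have $|J-1|<\frac17$, and odd modes have $|J-1|<\frac27$ and $|J|\le1$.*

*Proof.* Gronwall's inequality, applied to

$$\chi(z)=\frac{\sin kz}k+\int_0^z\frac{\sin k(z-s)}kD\chi\,ds, \tag{16}$$

gives $|\chi|\le ze^{z\,{\rm Im}\,k}\exp\int_0^zs|D|\,ds$. Substituting this back gives the norm bound. For $D_+$ it also gives $|J-1|\le e^{1/8}-1<\frac17$.

The function $D_-$ is negative and increasing. For real $k$, the quantity $\dot\chi^2+(k^2-D_-)\chi^2$ therefore decreases from 1. Thus $|J|\le1$ and $|\chi|\le z$, and so $|J-1|<\frac27$.

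For $k=i\kappa$ we have $\chi\le ze^{\kappa z}$ as long as $\chi>0$. On that range $e^{-\kappa z}(\dot\chi+\kappa\chi)$ stays in $(\frac57,1]$. This excludes a first positive zero of $\chi$ and gives $\frac57<J\le1$. ∎

### 3.4 The branes without resonances

Let $U=0$ and $k^2=m^2-\mu^2$. Let $\chi_0$ be the free continuation of $\chi$ beyond $z_0$. It is given by Eq. (16) with the integral stopped at $z_0$. By Lemmas 1 and 3,

$$\|(\chi,\eta)-(\chi_0,\dot\chi_0)\|\le Cn^{-1}e^{z\,{\rm Im}\,k}\qquad(z_0\le z\le20L). \tag{17}$$

For real $k$,

$$k\chi_0=|J|\sin(kz-\arg J),\qquad\arg J=O(k). \tag{18}$$

If $k$ is imaginary, or real with $kz\le1$, then $\sin k(z-s)/\sin kz$ and $\cos k(z-s)/\cos kz$ both equal $e^{iks}(1+O(s/z))$ for $0\le s\le z$. In these cases

$$\chi_0=\big(|J|+O(z^{-1})\big)\frac{\sin kz}k,\qquad\dot\chi_0=\big(|J|+O(z^{-1})\big)\cos kz . \tag{19}$$

By Lemma 1 with $z_*=0$ and $q=0$, the reference solution obeys Eq. (17) with $\chi_0=\sin(kz)/k$. We compare the two solutions at $z=2L$, where $\eta=\dot\chi$ and where they share the quadratic form (7).

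- If $k\ge1/(2L)$, then $\dot\chi^2+k^2\chi^2$ equals $|J|^2+o(1)$ for the actual solution and $1+o(1)$ for the reference. Lemma 2 gives the form in terms of this quantity.
- If $k^2<1/(4L^2)$, Eqs. (17) and (19) show that $\chi$ and $\dot\chi$ are positive, and each is $(1+o(1))|J|$ times its reference value. By Lemma 2, all three coefficients of the form are non-negative, so no cancellation occurs.

In both cases, and hence uniformly for all $m>0$,

$$I(m)=(1+o(1))\,|J|^{-2}I_{\rm ref}(m). \tag{20}$$

Lemmas 2 and 3 now give $I\le\frac{49}{25}+o(1)$ and $I(m_2)\ge(\frac{25}{49}-o(1))I(m_1)$. Note that $\frac{25}{49}>0.51$. In GR, $J=1$ and the factor is $1-o(1)$. The weight never falls to half of an earlier value, so no peak has a full width at half maximum.

For odd modes $\psi\propto\chi$. By Lemma 3 and Eqs. (17)–(19), the integrals of $\chi^2$ over $[0,2L]$ and $[0,20L]$ are $(1+o(1))|J|^2$ times those of $\sin^2(kz)/k^2$. Hence

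$$P=(1+o(1))\,\frac{x-\sin x}{10x-\sin10x},\qquad x=4kL .$$

If $x$ is imaginary or $x\le\pi/10$, the integrand is increasing and the fraction is at most $1/10$. For $\pi/10\le x\le1$ it is at most $x/[6(10x-1)]<0.03$. For $x\ge1$ it is at most $1.22/9<0.14$. This proves part (i) for the limiting problem.

### 3.5 The branes with resonances

Now let $U\ne0$. On background A the well is $[0,L]$, and we put $z_1=L$. On background B the well is $[L,2L]$, and we put $z_1=2L$. Let $k$ be the wave number in the well and $\kappa$ the decay rate just outside it:

$$m^2=\mu^2+\min(U,0)+k^2,\qquad\kappa^2=|U|-k^2,\qquad\tfrac12\varepsilon\le k\le\tfrac{\sqrt3}2\varepsilon .$$

Then $\kappa\asymp\varepsilon$ and $2\kappa L\ge n$. Applying Lemma 3, and then Lemma 1 on each interval of constant effective potential, we obtain

$$k\chi(z_1)=\rho\sin(kL+\vartheta),\quad\dot\chi(z_1)=\rho\cos(kL+\vartheta),\quad\int_0^{z_1}\chi^2dz\asymp\frac{L\rho^2}{\varepsilon^2}. \tag{21}$$

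Here $\vartheta$ is continuous in $m$ and $|\vartheta|<\pi$. The amplitude is $\rho\asymp1$ on A and $\rho\asymp e^{\kappa L}$ on B.

Let $\chi_1$ be the solution with $\chi_1(z_1)=0$ and $\dot\chi_1(z_1)=1$. Its behavior follows from Lemma 1.

- On A it grows at rate $\kappa$ across $[L,2L]$, and $\varepsilon\chi_1(2L)\asymp\dot\chi_1(2L)\asymp e^{\kappa L}$. On $[2L,20L]$ it oscillates with amplitude $\asymp e^{\kappa L}/\varepsilon$.
- On B it is non-negative on $[2L,20L]$, with $\dot\chi_1\asymp e^{\kappa(z-2L)}$.

For $\chi_1$, the conserved form (7) has the value $N(z_1)$. So $N(z_1)\ge N(z)\dot\chi_1(z)^2$ at every $z\ge2L$ where $\chi_1\dot\chi_1\ge0$. Together with Lemma 2, this gives for $2L\le z\le20L$

$$1\le N(z)\le CN(z_1)\times\begin{cases}e^{-2\kappa L}&\text{on A},\\ e^{-2\kappa(z-2L)}&\text{on B}.\end{cases} \tag{22}$$

In both models, therefore, $N(z_1)\ge c\rho^2e^n$.

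As $m$ varies, $kL$ sweeps an interval of length $(\sqrt3-1)n/2>0.36n$. By Eq. (21), $kL+\vartheta$ passes through at least $0.11n$ consecutive multiples of $\pi$ when $n$ is large. Choose the first mass at which each is reached. At these masses $\chi=\pm\rho\chi_1$, so

$$I=\frac1{\rho^2N(z_1)}\le Ce^{-n}.$$

Equation (21) and the behavior of $\chi_1$ also give $P\le C/(\varepsilon L)=C/n$ there.

The continuous function $(\dot\chi-\dot N\chi/2N)(z_1)$ has alternating signs at these masses. It therefore vanishes between each consecutive pair. At such a zero, Eq. (7) gives

$$I=\frac{N(z_1)}{m^2\chi(z_1)^2}\ge c\,\varepsilon^2e^n>e^{0.9n}. \tag{23}$$

Evaluating Eq. (7) at another point gives $\chi(z)^2\le\chi(z_1)^2N(z)/N(z_1)$. By Eq. (22), $\int_{2L}^{20L}\chi^2dz\le C\rho^2/\varepsilon^3$. Comparison with Eq. (21) gives $P\ge1-C/n$.

We have thus found at least $n/10$ separated peaks of $I_+$, of $I_-$ and of $P$.

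### 3.6 Smooth center, finite $\alpha$ and the widths

Fix $n$, and let $\ell\to0$ and $\alpha\to\infty$. In this limiting step the constants may depend on $n$.

By Eq. (4), the solution $u_\ell$ of Eq. (2) on the smooth background has $u_\ell=1+O(\ell)$ and $\dot u_\ell=3+O(\ell)$ at $z=\ell$. These values approach the data $u(0)=1$, $\dot u(0)=3$ of the limiting solution. For $z\ge\ell$ both functions solve the same linear equation, whose tail solutions are $e^{-\beta/r}$ and $e^{3\beta/r}$. Also $f_R\propto u_\ell+1/\alpha$. In both theories, therefore, $S$ converges in $L^1$, and uniformly on $z\ge1$. For $z\ge2L$ the change $\Delta W$ of the potential satisfies $\sup r^3|\Delta W|\to0$.

On $[0,20L]$ write Eq. (6) as

$$\dot\chi=\pm S\chi+\Pi,\qquad\dot\Pi=\mp S\Pi-m^2\chi . \tag{24}$$

Gronwall's inequality shows that $(\max(m,1)\chi,\Pi)$ converges uniformly in $z$ and $m$. Thus $P$ converges. When $U=0$ this convergence is uniform in $m$, because Sect. 3.4 gives a uniform lower bound on $\max(m,1)^2\int_0^{20L}\chi^2dz$.

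On the part of the tail with $r\ge1/(2m)$, the integral $\int|W|/m$ is bounded and $\int|\Delta W|/m$ tends to zero, uniformly in $m$. Gronwall's inequality for $(m\chi,\dot\chi)$ then preserves relative convergence out to infinity.

The remaining range, $z\ge2L$ with $r<1/(2m)$, occurs only for small $m$ and is needed only when $U=0$. There both potentials exceed $m^2$, and $\chi,\dot\chi$ start positive. Convexity gives $\chi\le Cr\dot\chi$. It follows that

$$(\chi,\dot\chi)\exp\Big(\pm C\int r|\Delta W|\,dz\Big)$$

are super- and subsolutions of the perturbed system for $(\chi,\dot\chi)$, whose coefficients are non-negative. Relative convergence is preserved here as well.

Hence, when $U=0$, the weight $I$ changes by a factor that tends to 1 uniformly in $m>0$. When $U\ne0$, both $I$ and $P$ converge at the finitely many masses chosen in Sect. 3.5. All the required inequalities persist for a fixed small $\ell$ and all large $\alpha$.

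It remains to bound the widths. On the smooth backgrounds $0\le S\le\frac32h_\ell<2$. By Eq. (24) there is an absolute constant $d>0$ such that $\chi\ge z/2$ on $[0,d]$ for $m\le2$. Bessel's inequality for the eigenfunctions (6) reads

$$\frac2\pi\int_0^\infty m^2I(m)\Big(\int_0^d\chi\,dz\Big)^2dm\le d .$$

So $\int_{1/2}^2I\,dm$ is bounded by an absolute constant $C$. Between consecutive low values of $I$, take its highest peak. By Eq. (23) its width satisfies $\Gamma\le2Ce^{-0.9n}<e^{-n/2}$. This completes the proof of the theorem. ∎

## 4 The constraint on canonical $f(R)$-branes

The reasoning of Ref. [9] was that canonical scalars keep $f_R$ from dipping sharply toward zero. This part of the argument is correct, and it has an optimal global form.

**Proposition.** *Consider a smooth symmetric GR-brane on $y\in\mathbb R$, generated by any number of canonical scalars. Every $f(R)$-brane on the same background with $f_R>0$ satisfies, for $y\ge0$,*

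$$-H\le\frac{f_R'}{f_R}\le3H . \tag{25}$$

*Neither constant can be improved.*

*Proof.* Now $\frac32H'=\sum_i\phi_i'^2\ge0$. Adding the two gravitational equations gives $f_R''+Hf_R'=3H'(f_R-1)$. Since $f_R$ is even, $f_R=1+\alpha u$. For $\alpha\ge0$, Eq. (25) follows from Eq. (4).

For $\alpha<0$, $f_R$ is non-increasing, so only the lower bound needs proof. The function $G=f_R'+Hf_R$ satisfies $G(0)=0$ and $G'=H'(4f_R-3)$. If $G(y_0)<0$, then $f_R(y_0)<\frac34$. It follows that $f_R'\le G\le G(y_0)$ for all $y\ge y_0$, which contradicts $f_R>0$.

For optimality take $H=\tanh(y/\ell)$, a member of the family of Ref. [3], and let $\ell\to0$. From $u'+Hu=4\int_0^yH'u$ and $1\le u\le e^{3y}$ we get $u\to4-3e^{-y}$ and $u(\infty)\to4$. So every fixed $\alpha>-\frac14$ is allowed for small $\ell$, and for $y>0$

$$\frac{f_R'}{Hf_R}\to\frac{3\alpha e^{-y}}{1+4\alpha-3\alpha e^{-y}} .$$

The limit approaches $-1$ as $\alpha\to-\frac14$. It approaches $3$ as $\alpha\to\infty$ and $y\to0$. ∎

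Equation (25) says that the function $S$ of the $f(R)$-brane lies between $0$ and $\frac43$ times that of the GR-brane. With $a(0)=1$ it gives $a\le f_R(y)/f_R(0)\le a^{-3}$.

These pointwise bounds do not control resonances, because tunneling depends on the width of a barrier as well as its height. On background A the effective barrier has height only $\varepsilon^2$, but its tunneling exponent is of order $\varepsilon L=n$.

## 5 Conclusion and discussion

A GR-brane and an $f(R)$-brane with the same metric, canonical scalar and scalar potential can have entirely different resonance spectra. Either one can have no resonance while the other has arbitrarily many, with arbitrarily long lifetimes. No K-field, violation of the null energy condition, or small value of $f_R$ is needed. The result extends to any number $M$ of canonical fields, by taking $\phi_i=\phi/\sqrt M$ with potentials $V(\sqrt M\phi_i)/M$.

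The examples are tuned. They use large $\alpha$ and a large hierarchy between the central and asymptotic curvatures, so they do not conflict with the numerical results for the particular backgrounds of Refs. [9–11]. The function $f$ is smooth at every curvature attained, while $f_R$ has square-root behavior at the asymptotic curvature, as in the $b=1$ example of Ref. [9]. Absence of resonances refers to peaks on the real mass axis and does not exclude complex quasinormal frequencies. Finally, as in Ref. [9], only tensor perturbations have been considered, and the scalar stability of these $f(R)$-branes is not addressed.
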